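\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\En}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ac}{\mathrm{ac}}
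\newcommand{\weak}{\rightharpoonup}
\newcommand{\av}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Velocity averaging in $L^1$]
{Velocity averaging in $L^1$ under equi-integrability in the velocity alone
for deterministic and stochastic kinetic equations with heterogeneous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove compactness of velocity averages for kinetic equations with a non-degenerate drift $\ff(t,x,\la)$ when the solutions and their fluxes are only bounded in $L^1$ and equi-integrable in the velocity $\la$. Concentration in time and space is not excluded by assumption. The source may contain a full space-time derivative and any number of velocity derivatives. If the drift is continuous at almost every $(t,x)$, the averages converge in measure. Non-negative solutions can concentrate only where the drift is discontinuous or degenerate, and if they do not concentrate there, the averages converge in $L^1_{\loc}$. The result contains the $L^p$ theorem ($p>1$) of Erceg, Karlsen and Mitrovi\'c. It also extends the $L^1$ lemma of Golse and Saint-Raymond to heterogeneous drifts, measurable forces and critical sources. Counterexamples show that the conditions on continuity and sign cannot be dropped. The proof uses Lipschitz test functions built from a Monge--Amp\`ere equation. A stochastic version follows.
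\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The natural a priori bound for a particle density is a bound on its mass. Averaging lemmas for transport in heterogeneous media ask for more, because a sequence that is only bounded in $L^1$ may concentrate. We study when the equation itself prevents such concentrations or makes them harmless. Consider
\begin{equation}\label{eq}
\pa_t u_n+\Div_x\bigl(\ff(t,x,\la)u_n\bigr)=S_n
\quad\text{in }\mathcal D'(\cO\times\R^m),
\end{equation}
where $y=(t,x)$ ranges over an open set $\cO\subset\R^D$, $D=d+1$, the $u_n$ are real, and $\ff:\cO\times\R^m\to\R^d$ is a Borel function. We write
\[
a=(1,\ff),\qquad b=(b_0,\dots,b_d)=\frac a{|a|},\qquad
\av{u}{\rho}=\int_{\R^m}u\rho\,d\la .
\]
The drift is \emph{non-degenerate at $y$} if $\{\la:a(y,\la)\cdot\xi=0\}$ is a null set for every $\xi\in\bS^d$. We always assume that
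\begin{equation}\label{ND}
\ff\text{ is non-degenerate at almost every }y\in\cO.
\end{equation}

Erceg, Karlsen and Mitrovi\'c \cite[Theorem 3.1]{EKM} proved under \eqref{ND} that the averages $\av{u_n}{\rho}$ are precompact in $L^1_\loc$ in the following situation: $S_n$ is a fixed $\la$-derivative of a sequence that is precompact in $W^{-1,\alpha}$ for some $\alpha>1$, and
\begin{equation}\label{pq}
\{u_n\}\text{ is bounded in }L^p,\qquad \ff\in L^q,\qquad \tfrac1p+\tfrac1q<1 .
\end{equation}
Condition \eqref{pq} rules out concentration from the start. We replace it by
\begin{gather}
\{|a|u_n\}\text{ is bounded in }L^1(K\times L),\label{A1}\\
\lim_{\tau\to0}\,\sup_n\int_K\ \sup_{A\subset L,\ |A|\le\tau}\ \int_A|a||u_n|\,d\la\,dy=0,\label{A2}
\end{gather}
for all compact $K\subset\cO$ and $L\subset\R^m$. Condition \eqref{A2} is equi-integrability in the velocity in the sense of \cite{GSR}. For a bounded drift, $u_n=w_n(y)h(\la)$ satisfies both conditions whenever $h\in L^1$ and $w_n$ is bounded in $L^1$. For the source we assume that
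\begin{equation}\label{A3}
\{\av{S_n}{\theta}\}\text{ is precompact in }W^{-1,1}(U)
\end{equation}
for every $\theta\in C_c^\infty(\R^m)$ and every open cube $U\Subset\cO$. Here $W^{-1,1}(U)$ consists of the distributions $g_0+\Div g$ with $g_0,g\in L^1(U)$, and carries the quotient norm. It contains $W^{-1,\alpha}(U)$ continuously, and bounded sets of measures are precompact in it. Thus \eqref{A3} covers the sources of \cite{EKM} and all $\la$-derivatives of bounded sequences of measures.

Call $y$ \emph{regular} if $\ff$ is non-degenerate at $y$ and $\ff(y',\cdot)\to\ff(y,\cdot)$ locally in measure as $y'\to y$. No continuity in $\la$ is involved. Throughout, $\Sigma\subset\cO$ is a Borel set outside which every point is regular. The choice $\Sigma=\cO$ is always allowed. Our main result, Theorem \ref{thm:main}, gives the following along a subsequence.
\begin{itemize}
\item For solutions of any sign, the averages converge locally in measure on $\cO\setminus\Sigma$. They also do so on every set that carries no concentration.
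\item If $u_n\ge0$, or if the negative parts of $|a|u_n$ are equi-integrable, then concentration can occur only on $\Sigma$.
\item If in addition there is none on $\Sigma$, the averages converge in $L^1_\loc(\cO)$.
\end{itemize}
The last statement contains the theorem of \cite{EKM}. For non-negative solutions, $L^1_\loc$ convergence follows from \eqref{A1}--\eqref{A3} alone when $\Sigma=\emptyset$. The same is true for drifts that jump across $C^1$ interfaces or are only measurable in time (Corollary \ref{cor:rough}).

\medskip
Averaging lemmas go back to \cite{Ag,GLPS}. For homogeneous drifts, the $L^p$ theory with $p>1$ was developed in \cite{DLM}, and a full space derivative in the source was admitted in \cite{PS}. Heterogeneous drifts were treated by G\'erard \cite{Ge} with microlocal defect measures, the $H$-measures of Tartar \cite{Ta}. Discontinuous drifts were treated in \cite{Pa,LM,EMM} for $p\ge2$ and in \cite{EKM} for $p>1$. The later papers \cite{EKM2,AGV} give Sobolev estimates, again for $p>1$, under quantitative conditions on the drift.

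In $L^1$, Golse and Saint-Raymond \cite{GSR} proved that \eqref{A2} suffices for free transport with a source bounded in $L^1$. Han-Kwan \cite{HK} added a Lipschitz force. Both arguments use dispersion along characteristics. For free transport with derivatives in the source, Ars\'enio and Saint-Raymond \cite{AS} assume compactness in $\la$, and Ars\'enio and Masmoudi \cite{AM} assume a bound of Besov type. As far as we know, the sufficiency of \eqref{A2} is new even for $\ff=\la$, $u_n\ge0$ and $S_n=\Div_\la g_n$ with $g_n$ bounded in $L^1$.

A second line of related work concerns matrix fields with controlled divergence. It includes the theorem of De Philippis and Rindler \cite{DR}, its refinements \cite{ADHRS,BW}, Serre's compensated integrability \cite{Se}, and the proof of the vanishing mass conjecture by Gennaioli and Rindler \cite{GR}. These results rule out concentration for fields with values in suitable convex cones. The second statement above is a kinetic counterpart, the relevant matrix being $\av{a\otimes a\,u_n}{\rho}$. We do not use these results. For signed solutions concentration does occur, and we must show that it cannot sustain oscillations of the averages.

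Our main tool is a family of Lipschitz test functions whose derivative in a given direction has a prescribed value on the set where the solutions concentrate. Monge--Amp\`ere potentials serve as test functions in \cite{Se}, and our use of weighted path lengths is related to the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. Lipschitz truncation \cite{AF} was applied to $W^{-1,1}$ constraints in \cite{CDM}. From \cite{EKM} we take two devices: testing against the sign of the average, and an anisotropically rescaled multiplier.

\medskip
The deterministic theorem describes compact sets of averages, so it can be applied path by path to equations with It\^o forcing. This gives an extension of the stochastic theorem of \cite{EKM}.

\medskip
Section \ref{sec:disc} presents consequences and counterexamples. The main theorem is stated and proved in Section \ref{sec:det}, and stochastic equations are treated in Section \ref{sec:sto}. The test functions are constructed in Appendix \ref{sec:app}, which is independent of the other sections.

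\section{Consequences and discussion}\label{sec:disc}

\subsection{Continuous drifts and rough forces}
Let $\ff$ be continuous and everywhere non-degenerate, and let $u_n\ge0$ solve
\[
\pa_tu_n+\Div_x(\ff u_n)+\Div_\la(F_nu_n)=\nabla_\la^2:(A_nu_n)+g_n .
\]
Suppose that $u_n$, $F_nu_n$, $A_nu_n$ and $g_n$ are bounded in $L^1_\loc$. By Theorem \ref{thm:main}, equi-integrability in $\la$ implies local equi-integrability in all variables, and the averages are precompact in $L^1_\loc$. The coefficients $F_n$ and $A_n$ need only be measurable, and they need not converge.

Suppose instead that $u_n(y,\la+h)-u_n(y,\la)\to0$ in $L^1_\loc$ as $h\to0$, uniformly in $n$. Then $\{u_n\}$ itself is precompact in $L^1_\loc$, for any source obeying \eqref{A3}. Indeed, $u_n$ is uniformly close to its mollifications in $\la$. This gives \eqref{A2}, and for each fixed $\la$ these mollifications are velocity averages.

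\subsection{Discontinuous drifts}
Suppose that $y\mapsto\ff(y,\cdot)$ is continuous, locally in measure, at almost every $y$. By \eqref{ND} we can take $|\Sigma|=0$. The averages of solutions of any sign then converge locally in measure, along a subsequence, to the absolutely continuous part of their weak limit.

\subsection{Lebesgue exponents}
Let $\ff\in L^q_\loc$ be arbitrary, and let $u_n$ be bounded in $L^p_\loc$ with $p>1$ and $\frac1p+\frac1q\le1$. By H\"older's inequality $|a|u_n$ is locally equi-integrable. Hence \eqref{A1} and \eqref{A2} hold, and Theorem \ref{thm:main}(iii) applies with $\Sigma=\cO$. This recovers \cite[Theorem 3.1]{EKM}. Part (a) of the next proposition shows that for all other exponents the conclusion fails without further information on the drift.

\subsection{Sharpness}
Condition \eqref{A2} cannot be omitted, as is well known. For $d=m=1$ and $\ff=\la$, the functions $(1+\sin nx)\,n\En_{[0,1/n]}(\la)$ have sources bounded in $L^1_\loc$ and oscillating averages. The conditions on continuity and sign are also needed, even for sources of the kind used in \cite{EKM}.

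\begin{proposition}\label{prop:ex}
Let $d=m=1$ and $\cO=(0,1)^2$. For each of {\rm(a)} and {\rm(b)} there are an everywhere non-degenerate drift and solutions $u_n$ of \eqref{eq} with the stated properties. The solutions vanish for $|\la|>1$ and satisfy \eqref{A1} and \eqref{A2}, and $S_n\to0$ in $W^{-1,\alpha}(\cO\times\R)$ for some $\alpha>1$.
\begin{enumerate}
\item[(a)] Let $p,q\in[1,\infty]$ be given, with $\frac1p+\frac1q>1$ or $(p,q)=(1,\infty)$. The drift is $\ff=c(y)+s(y)\la$ with $c\in L^q$ and $s=\pm1$. Moreover $u_n\ge0$, $\sup_\la u_n$ is bounded in $L^p(\cO)$, and no subsequence of $\int u_n\,d\la$ converges in measure.
\item[(b)] The drift is continuous, and no subsequence of $\int u_n\,d\la$ converges in $L^1_\loc$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $|\la|\le1$ and measure sources in $X=L^\alpha(-1,1;W^{-1,\alpha}(\cO))$, where $1<\alpha<2$. A uniformly bounded sequence that tends weakly to zero in $y$ for each $\la$ tends to zero in $X$, by Rellich's theorem.

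Both examples carry a prescribed flux on thin strips, in the spirit of \cite{MS}. Let $P$ be smooth and $1$-periodic with mean $1$, with $0\le P\le2/\vartheta$ and $P=0$ outside $(0,\vartheta)+\Z$. Take speeds $V^+\ne V^-$ depending at most on $\la$, smooth amplitudes $\varphi^\pm(y,\la)$, and $N\in\N$. Put
\[
w=\sum_\pm\varphi^\pm P\bigl(N(x-V^\pm t)\bigr),\qquad
\Pi^\pm=\{N(x-V^\pm t)\in(0,\vartheta)+\Z\}.
\]
On $\Pi=\Pi^+\cup\Pi^-$ let $V=V^+$ in $\Pi^+$ and $V=V^-$ elsewhere. For each $\la$ the sets $\Pi^\pm$ have area $\vartheta$, and the area of their intersection tends to $\vartheta^2$ as $N\to\infty$. The divergence of $(1,V^\pm)\varphi^\pm(P-1)$ is $(P-1)(\pa_t+V^\pm\pa_x)\varphi^\pm$, which tends to zero in $X$. Estimating the flux error on $\Pi^+\cap\Pi^-$ in $L^\alpha$, we get
\begin{equation}\label{strips}
\limsup_{N\to\infty}\Bigl\|\Div_y\Bigl((1,V)w-\sum_\pm(1,V^\pm)\varphi^\pm\Bigr)\Bigr\|_X
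\le C\|(V^+-V^-)\varphi^-\|_\infty\,\vartheta^{\frac2\alpha-1}.
\end{equation}

(a) If $p>1$ we may assume $1<q<p'$. If $p=1$ we run the construction with $q=2$, and it will give $|c|\le1$. Let $\alpha=\min\{q,3/2\}$, $h_n=1+\sin2\pi nx$ and $\ff_0=\la$. Suppose that a bounded $\ff_{n-1}=c_{n-1}+s_{n-1}\la$ has been defined. Mollify $h_n\ff_{n-1}$ and $2(1+|c_{n-1}|)$ in $y$ to get smooth functions $j_n(y,\la)$ and $J_n(y)$ with
\[
|j_n|\le J_n,\qquad \|j_n-h_n\ff_{n-1}\|_{L^\alpha}\le1/n,\qquad \|J_n\|_1\le2+2\|c_{n-1}\|_1.
\]
If $p>1$, set $V_n=\|J_n\|_\infty\vartheta^{-1/p'}$. If $p=1$, replace $J_n$ by the constant $4$ and set $V_n=1$. Use the strips with $V^\pm=\pm V_n$ and $\varphi^\pm=(J_n\mp j_n)/(2V_n)\ge0$. Then
\[
\sum_\pm(1,V^\pm)\varphi^\pm=(J_n/V_n,-j_n),
\]
and the first component is either constant or at most $\vartheta^{1/p'}$. Define
\[
u_n=h_n\En_{\cO\setminus\Pi}+w,\qquad
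\ff_n=\ff_{n-1}\ \text{off }\Pi,\qquad
\ff_n=V+\la\sign(\sin N't)\ \text{on }\Pi,
\]
with $\sign0=1$ here. Choose first $\vartheta\le2^{-n}$ small, then $N$ large, then $N'$ large. We have $\pa_th_n=0$, and $\la\sign(\sin N't)\pa_xw\to0$ in $X$ as $N'\to\infty$. Together with \eqref{strips} this gives $\|\Div_y((1,\ff_n)u_n)\|_X\le C/n$.

Since $V_n\vartheta^{1/q}\to0$ as $\vartheta\to0$, we can also arrange that $V_n\ge1$ and
\[
\bigl\|\sup_\la|\ff_n-\ff_{n-1}|\bigr\|_q\le2^{-n}\Bigl(1+\sum_{i<n}\|u_i\|_\infty\Bigr)^{-1}.
\]
In particular $\|J_n\|_1\le C$. The choice of $V_n$ bounds $\sup_\la u_n$ in $L^p$. For $N$ large, $\sup_\la(1+|\ff_n|)u_n$ has integral at most $C(1+\|c_{n-1}\|_1+\|J_n\|_1)$.

For almost every $y$, $\ff_n(y,\cdot)$ is eventually independent of $n$. Call its limit $\ff$, and set $\ff=\la$ at the remaining points. Then $\|\sup_\la|\ff-\ff_n|u_n\|_q\le2^{-n}$. So \eqref{A1} and \eqref{A2} hold for $\ff$, and $S_n\to0$ in $X$. Finally, $u_n=h_n$ outside a set of area at most $2^{1-n}$.

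(b) Korn's inequality fails in $L^1$ \cite{Or,CFM}: for fields $\Psi\in C_c^\infty(\R^2;\R^2)$, the symmetric gradient $e(\Psi)$ can be arbitrarily small in $L^1$ compared with $\nabla\Psi$. Take disjoint discs $B_n\subset\cO$ shrinking to an interior point. By scaling there is $\Psi$ supported in $B_n$ such that $\zeta_n=\pa_t\Psi_2-\pa_x\Psi_1$ has $\|\zeta_n\|_1=1$, while $\|e(\Psi)\|_1\le n^{-2}$. Since
\[
\pa_t\zeta_n=2\pa_te_{12}-2\pa_xe_{11},\qquad \pa_x\zeta_n=2\pa_te_{22}-2\pa_xe_{12},
\]
we have $(\pa_t+\la\pa_x)\zeta_n=-\Div_yF_n$, where $F_n$ is smooth and supported in $B_n$, and $\|F_n\|_1\le Cn^{-2}$.

Take $\alpha=3/2$ and $V^\pm=\la\pm1/n$, and write $F_n=\sum_\pm(1,V^\pm)\varphi^\pm$. Then $\|\varphi^\pm\|_1\le C/n$. Put $u_n=\zeta_n+w$ and $k_n=(V-\la)\En_\Pi\En_{B_n}$. For small $\vartheta$ and large $N$, \eqref{strips} gives
\[
\|w\|_1\le C/n,\qquad \|\Div_y((1,\la+k_n)u_n)\|_X<1/n .
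\]
As $u_n$ is bounded, the last inequality survives a small change of $k_n$ in $L^\alpha$. So we may take $k_n$ to be a trigonometric polynomial in $\la$ with coefficients in $C_c(B_n)$ and $|k_n|\le2/n$. Then $\ff=\la+\sum_nk_n$ is continuous. It is analytic and non-constant in $\la$, hence non-degenerate. Conditions \eqref{A1} and \eqref{A2} hold because $\zeta_n$ does not depend on $\la$ and $\|w\|_1\to0$. The averages are supported in $B_n$, and their $L^1$ norms tend to $2$.
\end{proof}

The functions $\zeta_n$ alone show that, under \eqref{A3}, $L^1_\loc$ compactness fails for signed solutions even when $\ff=\la$. We do not decide whether it holds for signed solutions when the drift is smooth and the source is also precompact in $W^{-1,\alpha}$ with $\alpha>1$.

\section{Averaging for deterministic equations}\label{sec:det}

We first describe the argument. The sequence $|a|u_n$ splits into an equi-integrable part and a part living on sets $E_n\subset\cO$ with $|E_n|\to0$. Proposition \ref{prop:test} attaches a unit vector $\xi_n(y)$ to each point of $E_n$. Given a direction $\nu$, it provides uniformly small Lipschitz functions whose derivative along $\nu$ is prescribed on $E_n$, except where $\nu$ is almost orthogonal to $\xi_n$. At regular points, non-degeneracy and \eqref{A2} show that these exceptional velocities carry little mass.

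We use two such test functions. The first has derivative $1$ on $E_n$ and nearly $0$ elsewhere. It shows that the concentrating part tends weakly to zero. The second has derivative $0$ on $E_n$, and elsewhere its derivative follows the sign of the oscillating average. It shows that the average does not oscillate.

By \eqref{A1} we may pass to a subsequence along which, as Radon measures on $\cO\times\R^m$,
\begin{equation}\label{limits}
u_n\weak u,\qquad (|a||u_n|-k)_+\weak\fc_k\quad(k\in\N).
\end{equation}
The decreasing limit $\fc=\lim_k\fc_k$ is the \emph{concentration measure}. It vanishes if and only if $\{|a|u_n\}$ is locally equi-integrable.

\begin{theorem}\label{thm:main}
Let $u_n$ solve \eqref{eq}, and assume \eqref{ND}, \eqref{A1}, \eqref{A2}, \eqref{A3} and \eqref{limits}. Let $\rho\in L^\infty(\R^m)$ have compact support.
\begin{enumerate}
\item[(i)] Let $Z\subset\cO$ be a Borel set with $\fc(Z\times\R^m)=0$, and put $G=(\cO\setminus\Sigma)\cup Z$. Then $u$ is absolutely continuous on $G\times\R^m$, and
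\[
\av{u_n}{\rho}\to\av{u}{\rho}\quad\text{locally in measure on }G.
\]
\item[(ii)] If the negative parts $|a|u_n^-$ are locally equi-integrable, then $\fc$ is carried by $\Sigma\times\R^m$.
\item[(iii)] If in addition $\fc(\Sigma\times\R^m)=0$, for instance if $\Sigma=\emptyset$, then $\{|a|u_n\}$ is locally equi-integrable and
\[
\av{u_n}{\rho}\to\av{u}{\rho}\quad\text{in }L^1_\loc(\cO).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Equi-integrability in all variables implies \eqref{A2}. For $u_n\ge0$ and $\Sigma=\emptyset$, condition \eqref{A2} is therefore necessary and sufficient for weak precompactness of $\{|a|u_n\}$ in $L^1_\loc$, given \eqref{A1} and \eqref{A3}. If $\ff=\la$ and $S_n$ is bounded in $L^1$, then $|u_n|$ solves an equation of the same kind. So no sign condition is needed in that case, in agreement with \cite{GSR}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
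Part (iii) follows from (ii), from (i) with $Z=\cO$, and from Vitali's theorem. To prove (i) and (ii), fix open cubes $U\Subset\cO$ and $L\supset\operatorname{supp}\rho$, and replace $G$ by $G\cap U$. The limits are determined by \eqref{limits}, so we may extract further subsequences freely. Put $z_n=|a|u_n$, so that $au_n=bz_n$ and $u_n=b_0z_n$. Constants $C$ depend only on $D$.

\medskip\noindent\emph{Step 1 (Testing and splitting).}
If $\phi_n$ is bounded in $W^{1,\infty}(U)$ and tends to zero uniformly, then
\begin{equation}\label{test}
\lim_{n\to\infty}\int\chi(y)\theta(\la)\,z_n\,b\cdot\nabla\phi_n\,dy\,d\la=0,
\qquad\chi\in C_c^\infty(U),\ \theta\in C_c^\infty(L).
\end{equation}
Indeed, the functions $\chi\phi_n$ define uniformly bounded functionals on $W^{-1,1}(U)$. These tend to zero pointwise, because $\nabla(\chi\phi_n)\weak0$ weakly-$\star$ in $L^\infty$. Hence they tend to zero uniformly on the precompact set in \eqref{A3}. The term containing $\phi_n\nabla\chi$ vanishes in the limit by \eqref{A1}.

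Let $\varrho_n(y)=\int_L|z_n|\,d\la$ and $R=\sup_n\|\varrho_n\|_{L^1(U)}$. The set $\{\la\in L:|z_n|>M\varrho_n(y)\}$ has measure at most $1/M$. So \eqref{A2} gives
\begin{equation}\label{dom}
|z_n|\le M\varrho_n+r_{n,M},\qquad
\eps(M):=\sup_n\|r_{n,M}\|_{L^1(U\times L)}\xrightarrow{M\to\infty}0 .
\end{equation}
Consequently, for Borel sets $F\subset U$ and measurable $0\le h\le2$,
\begin{equation}\label{small}
\int_{F\times L}h|z_n|\le MR\,\sup_{y\in F}\int_Lh(y,\la)\,d\la+2\eps(M).
\end{equation}

We apply the Kadec--Pe{\l}czy\'nski splitting lemma \cite[Section 5.2]{AK} to the bounded sequence $\varrho_n$ in $L^1(U)$. Along a subsequence, it gives Borel sets $E_n\subset U$ with $|E_n|\to0$ such that $\varrho_n\En_{U\setminus E_n}$ is equi-integrable. Write
\[
z_n=e_n+c_n,\qquad c_n=z_n\En_{E_n}(y).
\]
By \eqref{dom}, $e_n$ is equi-integrable on $U\times L$. Moreover,
\[
\bigl\|(|z_n|-k)_+-|c_n|\bigr\|_1\le\|(|e_n|-k)_+\|_1+k|E_n||L|,
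\]
so $|c_n|\weak\fc$ on $U\times L$.

Let $\xi_n:U\to\bS^d$ be given by Proposition \ref{prop:test}. From now on $\nu$ ranges over a countable dense subset of $\bS^d$, $\eta$ over $\{1/j:j\in\N\}$, and $\delta$ over the rationals in $(0,\eta^2/(2D)]$. We may assume that
\[
e_n\weak e,\qquad (|e_n|-k)_+\weak W_k\quad(k=0,1,\dots)
\]
weakly in $L^1(U\times L)$, and that, as measures on $U\times L$,
\begin{gather*}
c_n\weak\gamma,\qquad b_0c_n\weak\gamma_0,\\
|b-\nu||c_n|\weak\fd_\nu,\qquad \En_{\{|b\cdot\xi_n|\le2\eta\}}|c_n|\weak\fs_\eta .
\end{gather*}
These four measures are dominated by $2\fc$. Also $W_k\downarrow0$ almost everywhere, and
\begin{equation}\label{decomp}
u=b_0e+\gamma_0 .
\end{equation}

\medskip\noindent\emph{Step 2 (The drift on the concentration set).}
We claim that
\begin{equation}\label{freeze}
\fd_\nu\le|b-\nu|\,\fc\quad\text{on }G\times L,\qquad
\fs_\eta(G\times L)\downarrow0\quad\text{as }\eta\downarrow0 .
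\end{equation}
This is the only step that uses the definition of $G$. Both assertions are trivial on $Z\times L$. By inner regularity it suffices to prove them on $K\times L$, with $K\subset U\setminus\Sigma$ compact. The map $y\mapsto b(y,\cdot)\in L^1_\loc(\R^m)$ is continuous at every point of $K$.

Let $b^j$ be the mollification of $b$ in $\la$ at scale $1/j$. It is jointly continuous at every point of $K\times\R^m$. The set $\{b(y,\cdot):y\in K\}$ is compact in $L^1_\loc$. Hence there are $\tau_j\to0$ and open sets $K\subset U_j\subset U$ with
\[
\|b(y,\cdot)-b^j(y,\cdot)\|_{L^1(L)}\le\tau_j\qquad(y\in U_j).
\]
Let $\beta_j$ be the upper semicontinuous envelope of $|b^j-\nu|$. Let $F\subset K\times L$ be compact, and take $\zeta\in C_c(U_j\times L)$ with $\En_F\le\zeta\le1$. By \eqref{small},
\[
\fd_\nu(F)\le\int\zeta\beta_j\,d\fc+MR\tau_j+2\eps(M).
\]
As $\zeta\downarrow\En_F$, the integral tends to $\int_F|b^j-\nu|\,d\fc$. If $\mu$ is a weak limit point of $\varrho_n\,dy$, then \eqref{dom} shows that $\fc\ll\mu\otimes d\la$. For every $y$ we have $b^j(y,\cdot)\to b(y,\cdot)$ almost everywhere, so $b^j\to b$ $\fc$-almost everywhere. Letting $j\to\infty$ and then $M\to\infty$ proves the first assertion.

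Given $\tau>0$, there are $\eta>0$ and an open set $K\subset U'\subset U$ such that
\begin{equation}\label{unifND}
|\{\la\in L:|b(y,\la)\cdot\xi|\le2\eta\}|\le\tau\qquad(y\in U',\ \xi\in\bS^d).
\end{equation}
Otherwise this fails along sequences $\eta_j\to0$, $y_j\to y\in K$ and $\xi^j\to\xi$, with $b(y_j,\cdot)\to b(y,\cdot)$ almost everywhere. The upper limit of the corresponding sets has measure at least $\tau$, and $b(y,\cdot)\cdot\xi=0$ almost everywhere on it. This contradicts non-degeneracy at $y$. Now \eqref{small} and \eqref{unifND} give $\fs_\eta(K\times L)\le MR\tau+2\eps(M)$, which proves the second assertion.

\medskip\noindent\emph{Step 3 (The concentrating part has weak limit zero).}
Let $\phi_n$ be one of the two families in Proposition \ref{prop:test}. Thus
\[
|\nu\cdot\nabla\phi_n|+\delta|\nabla\phi_n|\le C,\qquad
\nu\cdot\nabla\phi_n=\kappa\quad\text{a.e.\ on }E_n\cap\{|\nu\cdot\xi_n|>\eta\},
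\]
with $\kappa=1$ in part (a) and $\kappa=0$ in part (b). If $|\nu\cdot\xi_n|\le\eta$, then either $|b-\nu|>\eta\ge\delta$ or $|b\cdot\xi_n|\le2\eta$. Therefore
\begin{equation}\label{err}
|b\cdot\nabla\phi_n-\kappa|\le C\bigl(\delta^{-1}|b-\nu|+\En_{\{|b\cdot\xi_n|\le2\eta\}}\bigr)
\quad\text{a.e.\ on }E_n\times L .
\end{equation}

Insert the family from part (a) in \eqref{test}. The contribution of $e_n$ tends to zero, since $e_n$ is equi-integrable while $\nabla\phi_n$ is bounded and tends to zero in measure. For $\chi,\theta\ge0$ we obtain
\[
\Bigl|\int\chi\theta\,d\gamma\Bigr|\le C\int\chi\theta\,d(\delta^{-1}\fd_\nu+\fs_\eta).
\]
Sums of such products approximate every non-negative function in $C_c(U\times L)$. Hence $|\gamma|\le C(\delta^{-1}\fd_\nu+\fs_\eta)$. By \eqref{freeze}, at $\fc$-almost every point of $G\times L$ and for all $\nu,\eta,\delta$,
\[
\Bigl|\frac{d\gamma}{d\fc}\Bigr|\le C\Bigl(\delta^{-1}|b-\nu|+\frac{d\fs_\eta}{d\fc}\Bigr).
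\]
Let $\nu\to b(y,\la)$ and then $\eta\to0$. This gives $\gamma=0$ on $G\times L$. On this set we then have $|\gamma_0|=|\gamma_0-\nu_0\gamma|\le\fd_\nu\le|b-\nu|\fc$ for every $\nu$. Thus
\begin{equation}\label{zero}
\gamma=\gamma_0=0\quad\text{on }G\times L .
\end{equation}
By \eqref{decomp}, $u=b_0e$ on $G\times L$, so $u$ is absolutely continuous there. Under the hypothesis of (ii) we have $c_n^-\to0$ in $L^1$, so $\fc=\gamma$. Then \eqref{zero} proves (ii).

\medskip\noindent\emph{Step 4 (The remaining part does not oscillate).}
Let $v_n=v_n(y)$ vanish outside $U$, with $|v_n|\le1$ and $v_n\weak0$. Along a subsequence, $e_nv_n\weak\pi$ weakly in $L^1(U\times L)$, and $v_n$ has an $H$-measure $\sigma_y(d\xi)\,dy$; see \eqref{Hm}. We claim that
\begin{equation}\label{pi}
\pi=0\quad\text{a.e.\ on }G\times L.
\end{equation}

With $H_{\nu,\delta}$ as in \eqref{symbol}, put $h_{\nu,\delta}(y)=\int H_{\nu,\delta}\,d\sigma_y$. Fix an open cube $Q\times Q'\subset U\times L$. Proposition \ref{prop:test}(b) provides $\phi_n$ with $\kappa=0$ and
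\[
\limsup_{n\to\infty}\int_Q|v_n-\nu\cdot\nabla\phi_n|^2\le C\int_Qh_{\nu,\delta}.
\]
We use the identity
\[
e_nv_n=z_n\,b\cdot\nabla\phi_n+e_n(v_n-\nu\cdot\nabla\phi_n)
+e_n(\nu-b)\cdot\nabla\phi_n-c_n\,b\cdot\nabla\phi_n .
\]
Integrate it against $\chi\theta$, where $0\le\chi\le1$ and $0\le\theta\le1$ are supported in $Q$ and $Q'$. The first term vanishes in the limit by \eqref{test}. In the second we use $|e_n|\le k+(|e_n|-k)_+$, and in the last we use \eqref{err}. Letting $n\to\infty$ and then $\chi\theta\uparrow\En_{Q\times Q'}$, we get
\begin{align*}
\Bigl|\int_{Q\times Q'}\pi\Bigr|
&\le Ck|Q||Q'|\Bigl(\frac1{|Q|}\int_Qh_{\nu,\delta}\Bigr)^{1/2}
+C\int_{Q\times Q'}\bigl(W_k+\delta^{-1}|b-\nu|W_0\bigr)\\
&\quad+C(\delta^{-1}\fd_\nu+\fs_\eta)(Q\times Q').
\end{align*}
Divide by $|Q||Q'|$ and shrink the cube to a point. Write $\fc^{\ac}$ and $\fs_\eta^{\ac}$ for the densities of the absolutely continuous parts. By Lebesgue's differentiation theorem and \eqref{freeze}, at almost every $(y,\la)\in G\times L$ and for all $k,\nu,\eta,\delta$,
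\begin{equation}\label{pointwise}
|\pi|\le C\Bigl(k\,h_{\nu,\delta}(y)^{1/2}+W_k+\delta^{-1}|b-\nu|(W_0+\fc^{\ac})+\fs_\eta^{\ac}\Bigr).
\end{equation}

Fix such a point and let $\nu\to b(y,\la)$. The third term disappears, and $h_{\nu,\delta}(y)$ is continuous in $\nu$. Next let $\delta\to0$. By dominated convergence,
\[
h_{b(y,\la),\delta}(y)\to\sigma_y\bigl(\{\xi:b(y,\la)\cdot\xi=0\}\bigr).
\]
This limit is zero for almost every $(y,\la)$. Indeed, by Fubini's theorem and \eqref{ND}, for almost every $y$ its integral over $L$ equals
\[
\int_{\bS^d}|\{\la\in L:b(y,\la)\cdot\xi=0\}|\,d\sigma_y(\xi)=0 .
\]
We are left with $|\pi|\le C(W_k+\fs_\eta^{\ac})$. Letting $k\to\infty$ and $\eta\to0$ gives \eqref{pi}.

\medskip\noindent\emph{Step 5 (Conclusion).}
The functions $X_n=\int_L\rho\,b_0(e_n-e)\,d\la$ tend weakly to zero in $L^1(U)$. Let $s$ be a weak-$\star$ limit of $\sign X_n$, and apply Step 4 to $v_n=\frac12(\sign X_n-s)$. Since $ev_n\weak0$ weakly in $L^1$,
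\[
\int_G|X_n|=2\int_GX_nv_n+\int_GX_ns\longrightarrow2\int_{G\times L}\rho\,b_0\,\pi=0 .
\]
On $G\setminus E_n$ we have $X_n=\av{u_n}{\rho}-\av{u}{\rho}$, and $|E_n|\to0$. This proves (i).
\end{proof}

For two common kinds of discontinuity, the equation also excludes concentration on $\Sigma$.

\begin{corollary}\label{cor:rough}
Under the assumptions of Theorem \ref{thm:main}, let $u_n\ge0$. The conclusion of part {\rm(iii)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Every point of $\Sigma$ has a neighbourhood $N$ with the following properties. There is $\ell\in C^1(N)$ with $\nabla\ell\ne0$ and $\ell=0$ on $\Sigma\cap N$. On $\{\pm\ell>0\}$, the drift agrees with a drift $\ff^\pm$ for which every point of $N$ is regular.
\item[(b)] The drift is locally bounded. For almost every $t$, it is non-degenerate at every $(t,x)\in\cO$, and $x\mapsto\ff(t,x,\cdot)$ is continuous for local convergence in measure.
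\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $U\Subset N$ and any sequence $\eps_n\downarrow0$, and put $Y_n=\{0<\ell<\eps_n\}$. Use \eqref{test} with $\phi_n=\min\{\ell_+,\eps_n\}$. By \eqref{A1} and density, $\chi\theta$ may be replaced there by any function in $C_c(U\times L)$. Choose $\chi\theta\,(b^+)^j\cdot\nabla\ell$, where $\chi,\theta\ge0$ and $(b^+)^j$ is the mollified direction field of $\ff^+$. Letting $j\to\infty$ and using \eqref{small}, we find
\[
\int_{Y_n\times L}\chi\theta\,(b\cdot\nabla\ell)^2z_n\to0 .
\]
By \eqref{unifND} for $\ff^+$ and \eqref{small}, the factor $(b\cdot\nabla\ell)^2$ can be removed. The same holds on the other side of the null set $\{\ell=0\}$. Since $\eps_n$ may decrease arbitrarily slowly, no weak limit of $z_n$ charges $\{\ell=0\}\times L$. Hence $\fc(\Sigma\times\R^m)=0$.

(b) Write $U=I\times U_0$. For Borel sets $T_n\subset I$ with $|T_n|\to0$, use \eqref{test} on slightly larger cubes with $\phi_n=|T_n\cap(-\infty,t)|$. The integral of $u_n$ over $T_n\times U_0\times L$ then tends to zero. As $\ff$ is bounded there, the functions $t\mapsto\int_{U_0\times L}z_n$ are equi-integrable.

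Fix $\eps>0$. By the Scorza-Dragoni theorem there is a compact $T\subset I$ such that, on $\Gamma=T\times U_0$, the drift is non-degenerate and the restriction of $y\mapsto b(y,\cdot)\in L^1_\loc$ is continuous, while $\int_{(U\setminus\Gamma)\times L}z_n\le\eps$ for all $n$. Step 2, with neighbourhoods taken relative to $\Gamma$, applies to $c_n\En_\Gamma$. So \eqref{freeze} holds on $U\times L$ up to measures of mass $2\eps$. Since $\eps$ is arbitrary, it holds with $G=U$, and Steps 3--5 apply unchanged.
\end{proof}

\section{Averaging for stochastic equations}\label{sec:sto}

\subsection{The setting and the noise term}
Let $\cO=(0,T)\times\R^d$, and let $\ff$ be deterministic. For each $n$, let $w_{n,1},w_{n,2},\dots$ be independent Brownian motions for a filtration on a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $\Phi_{n,\ell}(\omega,t,x,\la)$ be progressively measurable. As in \cite{EKM}, we read the equation
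\[
du_n+\Div_x(\ff u_n)\,dt=S_n\,dt+\sum_\ell\Phi_{n,\ell}\,dw_{n,\ell}
\]
in the sense of distributions in time. That is, $u_n$ is jointly measurable, and for every $\theta\in C_c^\infty(\R^m)$, almost surely,
\begin{equation}\label{spde}
\Div_y\av{au_n}{\theta}=\av{S_n}{\theta}+\pa_tI_n^\theta,\qquad
I_n^\theta(t,x)=\sum_\ell\int_0^t\av{\Phi_{n,\ell}}{\theta}\,dw_{n,\ell}.
\end{equation}
We assume that, for every $\theta$ and every compact $K'\subset\R^d$,
\begin{equation}\label{noise}
\sup_n\E\int_{K'}\Bigl(\int_0^T\sum_\ell|\av{\Phi_{n,\ell}}{\theta}|^2\,dt\Bigr)^{1/2}dx<\infty .
\end{equation}
This follows from the Hilbert--Schmidt bound assumed in \cite{EKM}.

\begin{lemma}\label{lem:noise}
Under \eqref{noise}, the laws of $\pa_tI_n^\theta$ are tight in $W^{-1,1}(U)$ for every open cube $U\Subset\cO$.
\end{lemma}

\begin{proof}
Write $I=I_n^\theta$ and $q=\sum_\ell|\av{\Phi_{n,\ell}}{\theta}|^2$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give, for almost every $x$,
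\begin{align*}
\E\int_0^{T-h}|I(t+h,x)-I(t,x)|\,dt
&\le C\,\E\int_0^{T-h}\Bigl(\int_t^{t+h}q\Bigr)^{1/2}dt\\
&\le C(Th)^{1/2}\,\E\Bigl(\int_0^Tq\Bigr)^{1/2}.
\end{align*}
For small $h$, the time average $I^h=h^{-1}\int_0^hI(\cdot+s,\cdot)\,ds$ therefore satisfies
\[
\E\|I-I^h\|_{L^1(U)}\le Ch^{1/2},\qquad \E\|\pa_tI^h\|_{L^1(U)}\le Ch^{-1/2},
\]
uniformly in $n$. Take $h=4^{-j}h_0$ and apply Markov's inequality. With probability at least $1-\eps$, for all $j\ge1$, the distribution $\pa_tI$ lies within $W^{-1,1}$-distance $C\eps^{-1}j^22^{-j}$ of the $L^1$ ball of radius $C\eps^{-1}j^22^j$. These conditions define a totally bounded set, since $L^1(U)$ embeds compactly in $W^{-1,1}(U)$.
\end{proof}

\subsection{Compactness of the averages}

\begin{theorem}\label{thm:sto}
Assume \eqref{ND}, \eqref{spde} and \eqref{noise}. Suppose that \eqref{A1} and \eqref{A2} hold with an expectation in front of the integrals, and that the laws of $\av{S_n}{\theta}$ are tight in $W^{-1,1}(U)$ for all $\theta$ and $U$. Let $\rho\in L^\infty(\R^m)$ have compact support.
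\begin{enumerate}
\item[(i)] If $|\Sigma|=0$, the laws of $\av{u_n}{\rho}$ are tight for local convergence in measure.
\item[(ii)] Let $u_n\ge0$, and let $\Sigma=\emptyset$ or let $\ff$ be as in Corollary \ref{cor:rough}. Then these laws are tight in $L^1_\loc(\cO)$.
\item[(iii)] They are also tight in $L^1_\loc(\cO)$ if $|a|u_n$ is equi-integrable on $\Omega\times K\times L$ for all compact $K$ and $L$.
\end{enumerate}
In cases {\rm(ii)} and {\rm(iii)}, if the averages converge almost surely in $\mathcal D'(\cO)$, then they converge in probability in $L^1_\loc(\cO)$. In case {\rm(iii)} they then converge in $L^1(\Omega\times K)$.
\end{theorem}

\begin{remark}
The hypotheses of the stochastic theorem in \cite[Section 4]{EKM} fall under case (iii). The $L^p$ bound assumed there extends the convergence up to $t=0$ and $t=T$.
\end{remark}

\begin{proof}
Fix $\eps>0$ and countably many cubes $U$ and sets $K\times L$ such that every admissible cube or compact set lies in one of them. Fix also a countable family $\Theta\subset C_c^\infty(\R^m)$ such that every test function is a uniform limit of elements of $\Theta$ with supports in a common compact set.

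Use Markov's inequality for \eqref{A1}, and for \eqref{A2} along a sufficiently fast sequence $\tau_j\to0$. Use tightness and Lemma \ref{lem:noise} for the right-hand side of \eqref{spde}, with $\theta\in\Theta$. There are countably many conditions, so the exceptional probabilities can be given total sum at most $\eps$. We obtain events $\Omega_n$ with $\mathbb P(\Omega_n)\ge1-\eps$ such that the deterministic family
\[
\mathcal U=\{u_n(\omega):n\in\N,\ \omega\in\Omega_n\}
\]
satisfies \eqref{A1} and \eqref{A2} uniformly, and $\{\Div_y\av{av}{\theta}:v\in\mathcal U\}$ is precompact in $W^{-1,1}(U)$ for $\theta\in\Theta$. By \eqref{A1} and uniform approximation, the last property holds for all $\theta$. In case (iii) we also apply Markov's inequality to $\int(|a||u_n|-k_j)_+$ along a fast sequence $k_j\to\infty$. This makes $|a|\mathcal U$ locally equi-integrable.

Theorem \ref{thm:main} or Corollary \ref{cor:rough} now applies to a subsequence of any sequence in $\mathcal U$. So $\{\av{v}{\rho}:v\in\mathcal U\}$ is precompact in the stated topology, which proves tightness.

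For the last assertions, let $\{\chi_i\}\subset C_c^\infty(U)$ be dense in $C_0(U)$. On compact subsets of $L^1(U)$, the norm distance is uniformly equivalent to the metric
\[
\sum_i2^{-i}\min\Bigl\{1,\Bigl|\int(X-Y)\chi_i\Bigr|\Bigr\}.
\]
Tightness and almost sure convergence in $\mathcal D'$ therefore make the averages Cauchy in probability in $L^1(U)$. In case (iii), Vitali's theorem gives convergence in $L^1(\Omega\times K)$.
\end{proof}

\appendix

\section{Lipschitz test functions adapted to small sets}\label{sec:app}

We use three standard facts.

\smallskip\noindent\emph{$H$-measures} \cite{Ge,Ta}. Let $v_n\weak0$ have supports in a fixed compact set, with $|v_n|\le1$. Along a subsequence there is a measure $\sigma\ge0$ on $\R^D\times\bS^d$ such that
\begin{equation}\label{Hm}
\int_{\R^D}H(\xi/|\xi|)\,|\widehat{\chi v_n}|^2\,d\xi\to\int|\chi(y)|^2H(\xi)\,d\sigma
\end{equation}
for all continuous $\chi$ and $H$. Taking $H=1$ shows that the first marginal of $\sigma$ is at most $dy$. So $\sigma=\sigma_y(d\xi)\,dy$ with $\sigma_y(\bS^d)\le1$. By approximation in $L^2$, \eqref{Hm} also holds when $\chi$ is the indicator function of a cube.

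\smallskip\noindent\emph{Lipschitz truncation} \cite{AF}, \cite[Section 6.6]{EG}. If $\psi\in W^{1,1}_\loc(\R^D)$ and $s>0$, then
\begin{equation}\label{trunc}
\psi\text{ is $Cs$-Lipschitz outside a set of measure at most }\frac Cs\int_{\{|\nabla\psi|>s\}}|\nabla\psi|,
\end{equation}
where $C=C(D)$.

\smallskip\noindent\emph{Aleksandrov solutions} \cite[Chapter 2]{Fi}. Let $\mu$ be a finite Borel measure on the ball $B_R$. There is a unique convex $V\in C(\overline{B}_R)$ that vanishes on $\pa B_R$ and satisfies $|\pa V(A)|=\mu(A)$ for all Borel sets $A\subset B_R$. It decreases when $\mu$ increases, and $\|V\|_\infty\le CR\,\mu(B_R)^{1/D}$. The measures $|\pa V(\cdot)|$ converge weakly when convex functions converge uniformly.

\smallskip
The first lemma produces a small monotone map with bounded gradient that expands a given small set in at least one direction.

\begin{lemma}\label{lem:MA}
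Let $E\subset\R^D$ be measurable with $|E|<r^D$. There is a Lipschitz map $\Xi:\R^D\to\R^D$ with symmetric gradient such that
\[
|\Xi|\le C(D)\,r,\qquad 0\le\nabla\Xi\le\mathrm{Id}\ \text{ a.e.},\qquad
\Div\Xi\ge\tfrac12\ \text{ a.e.\ on }E.
\]
\end{lemma}

\begin{proof}
Let $K\subset E$ be compact. Choose $h\in C_c(\R^D)$ with $\En_K\le h\le1$ and $|\{h>0\}|\le r^D$, and choose $R$ with $K\subset B_{R/4}$. We first solve
\begin{equation}\label{MA}
\det\nabla^2V=h\bigl(q+\nabla V(q)\bigr)\ \text{ in }B_R,\qquad V=0\ \text{ on }\pa B_R,
\end{equation}
in the sense of Aleksandrov. Let $\mathcal K$ be the set of convex functions on $\overline B_R$ with $\frac12(|q|^2-R^2)\le V\le0$. These functions are $R$-Lipschitz, so $\mathcal K$ is a compact convex subset of $C(\overline B_R)$. Send $V\in\mathcal K$ to the Aleksandrov solution for the measure $h(q+\nabla V(q))\,dq$. Since $h\le1$, this maps $\mathcal K$ into itself. Uniform convergence of convex functions implies almost everywhere convergence of their gradients. With the compactness of $\mathcal K$ and uniqueness, this shows that the map is continuous. Schauder's theorem gives a solution $V$ of \eqref{MA}.

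Let $J(y)$ be the minimiser of $V(q)+\frac12|q-y|^2$ over $q\in\overline B_R$, and set $\Xi(y)=y-J(y)$. By Moreau's decomposition, the proximal map $J$ and the map $\Xi$ are $1$-Lipschitz gradients of convex functions. So $\nabla\Xi$ is symmetric and $0\le\nabla\Xi\le\mathrm{Id}$. For $q\in B_R$,
\begin{equation}\label{fibre}
J^{-1}(q)=q+\pa V(q).
\end{equation}
Hence the right-hand side of \eqref{MA} vanishes almost everywhere outside $J(\{h>0\})$, a set of measure at most $r^D$. It follows that $\|V\|_\infty\le CRr$. By convexity, the subgradients of $V$ on $B_{R/2}$ have length at most $Cr$. For $y\in B_{R/4}$, minimality gives $|J(y)-y|^2\le2\|V\|_\infty\le CRr$. If $R/r$ is large, then $J(y)\in B_{R/2}$, and \eqref{fibre} yields $|\Xi|\le Cr$ on $B_{R/4}$.

Let $A\subset K$ be a compact set of points at which $\Xi$ is differentiable, $0\le\nabla\Xi\le\mathrm{Id}$ and $\Div\Xi<\frac12$. On $A$ all eigenvalues of $\nabla\Xi$ are less than $\frac12$, so
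\begin{equation}\label{dets}
0\le\det\nabla\Xi<2^{-D}<\det\nabla J .
\end{equation}
For $y\in A$, the fibre of $J$ through $y$ is convex by \eqref{fibre}, and $\nabla J(y)$ is invertible. So this fibre is $\{y\}$. Thus $J$ is injective on $A$, and $\pa V(J(y))=\{\Xi(y)\}$ for $y\in A$. In particular, $h(q+\nabla V(q))=1$ on $J(A)$. The area formula and \eqref{MA} give
\[
\int_A\det\nabla J=|J(A)|=|\pa V(J(A))|=|\Xi(A)|\le\int_A\det\nabla\Xi .
\]
By \eqref{dets}, $|A|=0$. Hence $\Div\Xi\ge\frac12$ almost everywhere on $K$.

Finally, let $K$ increase to $E$ up to a null set, and let $R\to\infty$ fast enough. A subsequence of the maps converges locally uniformly, and the gradients converge weakly-$\star$. The stated constraints are closed and convex, so they pass to the limit.
\end{proof}

The second lemma is a Lipschitz extension theorem with a weight on one partial derivative. Here we write $y=(y_1,y')\in\R\times\R^{D-1}$.

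\begin{lemma}\label{lem:ext}
Let $g:\R^D\to\R$ be Lipschitz, with $\pa_1g\ge0$ and $|\nabla'g|\le1$ almost everywhere. Suppose that $g$ is $\frac12$-Lipschitz on a set $A$. Then every $\Lambda$-Lipschitz function $\psi:A\to\R$ has a Lipschitz extension $\tilde\psi$ to $\R^D$ with
\[
|\pa_1\tilde\psi|\le2\Lambda(1-\pa_1g)_+,\qquad|\nabla'\tilde\psi|\le4\Lambda\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Put $w=(1-\pa_1g)_+\in[0,1]$. We construct a Lipschitz function $\mathsf d(z,y)$ with $\mathsf d(z,z)=0$ such that, for each $z$,
\begin{equation}\label{metric}
\begin{gathered}
|\pa_1\mathsf d(z,\cdot)|\le w,\qquad|\nabla'\mathsf d(z,\cdot)|\le2\qquad\text{a.e.},\\
\mathsf d(z,y)\ge|y-z|-|g(y)-g(z)|\qquad\text{for all }y.
\end{gathered}
\end{equation}
Suppose first that $g$ is smooth. Let $\mathsf d(z,y)$ be the infimum of the cost
\[
\int_0^1\bigl(w(\Gamma)|\dot\Gamma_1|+2|\dot\Gamma'|\bigr)\,ds
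\]
over Lipschitz paths $\Gamma$ from $z$ to $y$. This is a pseudometric, and straight segments give the gradient bounds.

For the lower bound we may assume $z_1\le y_1$. Replace $\Gamma_1(s)$ by
\[
\min\Bigl\{y_1,\ \max_{s'\le s}\Gamma_1(s')\Bigr\}.
\]
The new component is locally constant where it differs from the old one. Where the two agree, so do their derivatives almost everywhere. The cost therefore does not increase, and we may assume $\dot\Gamma_1\ge0$. Then
\[
w(\Gamma)\dot\Gamma_1+2|\dot\Gamma'|\ge\bigl(1-\pa_1g(\Gamma)\bigr)\dot\Gamma_1+2|\dot\Gamma'|
\ge\dot\Gamma_1+|\dot\Gamma'|-\frac{d}{ds}g(\Gamma),
\]
and integration gives the lower bound.

For general $g$, mollify. The corresponding weights converge to $w$ almost everywhere, and a subsequence of the pseudometrics converges locally uniformly. The limit satisfies \eqref{metric}.

If $A$ is empty, take $\tilde\psi=0$. Otherwise let $A_0$ be a countable dense subset of $A$, and define
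\[
\tilde\psi(y)=\inf_{z\in A_0}\bigl(\psi(z)+2\Lambda\,\mathsf d(z,y)\bigr).
\]
By \eqref{metric}, $2\mathsf d(z,y)\ge|y-z|$ on $A\times A$. Hence $\tilde\psi=\psi$ on $A$, and $\tilde\psi$ is finite everywhere. The gradient bounds are preserved by finite minima and by locally uniform limits.
\end{proof}

For $\nu,\xi\in\bS^d$ and $0<\delta\le1$, set
\begin{equation}\label{symbol}
H_{\nu,\delta}(\xi)=\frac{\delta^2\bigl(1-(\nu\cdot\xi)^2\bigr)}{(\nu\cdot\xi)^2+\delta^2\bigl(1-(\nu\cdot\xi)^2\bigr)} .
\end{equation}
This is a variant of the symbol used in \cite{EKM}. It is continuous in $(\nu,\xi)$, takes values in $[0,1]$, and tends to $\En_{\{\nu\cdot\xi=0\}}$ as $\delta\to0$.

\begin{proposition}\label{prop:test}
Let $U\subset\R^D$ be an open cube, and let $E_n\subset U$ be measurable with $|E_n|\to0$. There are Borel maps $\xi_n:U\to\bS^d$ with the following property. Let $\nu\in\bS^d$, $0<\eta\le1$ and $0<\delta\le\eta^2/(2D)$, and put $E_n'=E_n\cap\{|\nu\cdot\xi_n|>\eta\}$. For each of {\rm(a)} and {\rm(b)} there are Lipschitz functions $\phi_n$, tending to zero uniformly on $U$, that satisfy
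\[
|\nu\cdot\nabla\phi_n|+\delta|\nabla\phi_n|\le C
\]
and the stated conditions. The constant $C$ depends only on $D$.
\begin{enumerate}
\item[(a)] $\nu\cdot\nabla\phi_n=1$ a.e.\ on $E_n'$, and $\nabla\phi_n\to0$ in measure on $U$.
\item[(b)] Given a cube $Q\subset U$ and $v_n$, $\sigma$ as in \eqref{Hm}: $\nu\cdot\nabla\phi_n=0$ a.e.\ on $E_n'$, and
\[
\limsup_{n\to\infty}\int_U|\nu\cdot\nabla\phi_n-\En_Qv_n|^2\,dy\le C\int_Q\int_{\bS^d}H_{\nu,\delta}\,d\sigma_y\,dy .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:MA} gives maps $\Xi_n$ for the sets $E_n$, with $\Xi_n\to0$ uniformly. Since $|\nabla\Xi_n|\le\Div\Xi_n$, the divergence theorem shows that $\Xi_n\to0$ in $W^{1,1}_\loc$. Let $\xi_n$ be a Borel choice of a unit eigenvector for the largest eigenvalue of $\nabla\Xi_n$. This eigenvalue is at least $1/(2D)$ almost everywhere on $E_n$. Therefore $g_n=2D\eta^{-2}\,\nu\cdot\Xi_n$ satisfies, almost everywhere,
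\[
\nu\cdot\nabla g_n\ge0,\qquad \delta|\nabla g_n|\le1,\qquad \nu\cdot\nabla g_n\ge1\ \text{ on }E_n' .
\]

Rotate so that $\nu$ is the first coordinate vector $\mathbf e_1$, and substitute $y=(\tilde y_1,\delta\tilde y')$. We work in the new variables and keep the names of all sets and functions. Now $\pa_1g_n\ge0$, $|\nabla'g_n|\le1$, and $(1-\pa_1g_n)_+=0$ almost everywhere on $E_n'$. The required gradient bound follows once $|\nabla\phi_n|\le C(D)$ in these variables. Apply \eqref{trunc}, with a small fixed $s$, to $g_n$ multiplied by a fixed cut-off equal to $1$ on $U$. This gives sets $A_n\subset U$ with $|U\setminus A_n|\to0$ on which $g_n$ is $\frac12$-Lipschitz.

(a) Let $\tilde\psi_n$ be the extension of the function $y_1$ from $A_n$ given by Lemma \ref{lem:ext}, and put $\phi_n=y_1-\tilde\psi_n$. Then $|\nabla\phi_n|\le7$, and $\pa_1\phi_n=1$ almost everywhere on $E_n'$. Since $\phi_n=0$ on $A_n$, the gradient vanishes almost everywhere on $A_n$. The uniform Lipschitz bound and $|U\setminus A_n|\to0$ give $\phi_n\to0$ uniformly on $U$.

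(b) Put
\[
V_n=\En_Qv_n,\qquad \psi_n=-(1-\Delta)^{-1}\pa_1V_n,\qquad r_n=\nabla\psi_n-V_n\mathbf e_1 .
\]
The transforms $\widehat V_n$ are bounded in $L^2$ and tend to zero in $L^2_\loc$. By Plancherel's theorem, $\psi_n\to0$ in $L^2$ and
\begin{equation}\label{rn}
\|r_n\|_2^2=\int\frac{|\xi'|^2}{|\xi|^2}\,|\widehat V_n|^2\,d\xi+o(1).
\end{equation}
Where $|\nabla\psi_n|>2$ we have $|r_n|>1$, and hence $|\nabla\psi_n|\le2|r_n|^2$. By \eqref{trunc} with $s=2$, the function $\psi_n$ is $C$-Lipschitz outside a set of measure at most $C\|r_n\|_2^2$. Choose $\eps_n\to0$ with $|\{|\psi_n|>\eps_n\}|\to0$. Remove both exceptional sets from $A_n$ and call the result $A_n'$. Then
\[
|U\setminus A_n'|\le C\|r_n\|_2^2+o(1).
\]

Extend $\psi_n$ from $A_n'$ by Lemma \ref{lem:ext}, and truncate the values of the extension at $\pm\eps_n$. The resulting function $\phi_n$ satisfies $|\phi_n|\le\eps_n$ and $|\nabla\phi_n|\le C$, and $\pa_1\phi_n=0$ almost everywhere on $E_n'$. On $A_n'$ it equals $\psi_n$, so the two gradients agree almost everywhere there. Hence
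\[
\int_U|\pa_1\phi_n-V_n|^2\le\|r_n\|_2^2+C|U\setminus A_n'|\le C\|r_n\|_2^2+o(1).
\]
Return to the original variables. Both sides acquire the same Jacobian factor, and the symbol in \eqref{rn} becomes $H_{\nu,\delta}(\xi/|\xi|)$. The claim now follows from \eqref{Hm}.
\end{proof}

\end{document}
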